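\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle #1 \rangle}

\title[Orthogonal wave packets and noise]{Orthogonality of wave packets and the recovery of a symbol from noisy measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
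Caro and Mero\~no proved that wave packets recover, almost surely, the leading
terms of the symbol of a pseudodifferential operator from measurements
corrupted by white noise. This note gives a short proof of their theorem.
Wave packets whose parameters are not too close have disjoint Fourier supports,
so their errors are uncorrelated, and the variance of the averaged error is
bounded by the area of a strip. This replaces the analysis of an oscillatory
integral. The proof covers the full range of oscillation exponents for which
the reconstruction formulas hold.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

The subject of this note is a theorem of Caro and Mero\~no \cite{CM} on the
reconstruction of an \textit{observable}
\[
Pf(x)=\frac{1}{(2\pi)^{d/2}}\int_{\RR^d}e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,\dd\xi
\]
from a single realization of its noisy matrix elements. Here $d\ge1$ and the
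Fourier transform is unitary on $L^2(\RR^d)$. We write
$\br\xi=(1+|\xi|^2)^{1/2}$, and call a smooth function $a$ a \textit{symbol of
order $m$} if
$|\partial_x^\mu\partial_\xi^\nu a(x,\xi)|\le C_{\mu,\nu}\br\xi^{m-|\nu|}$ for
all multi-indices $\mu,\nu$. The symbol of $P$ is assumed to have a homogeneous
expansion. That is, there are symbols $a_j$ of orders $m_1>m_2>\cdots$, with
$m_j\to-\infty$, such that $a-a_1-\dots-a_j$ has order $m_{j+1}$ and
\begin{equation}\label{eq:homog}
a_j(x,t\xi)=t^{m_j}a_j(x,\xi)\qquad\text{for } |\xi|\ge1/2,\ t\ge1.
\end{equation}
The operator with symbol $a_j$ is denoted by $Q_j$.

The noise depends on a parameter $\beta\in\RR$, through the inner product
\[
(f|g)_\beta=\int_{\RR^d}\br\xi^{2\beta}\,\overline{\widehat f(\xi)}\,\widehat g(\xi)\,\dd\xi
\]
of $H^\beta(\RR^d)$ and its norm $\norm\cdot_\beta$; we drop the index when
$\beta=0$. Let $\WW$ be a \textit{complex Gaussian white noise} on
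$H^\beta(\RR^d)\otimes H^\beta(\RR^d)$, that is, a linear isometry from this
Hilbert space into $L^2(\Omega,\mathcal F,\PP)$ whose values have centered,
jointly Gaussian real and imaginary parts. The \textit{measurements} are
\[
\mathcal N_{\beta,P}(f,g)=(f|Pg)+\WW(\overline f\otimes g).
\]
This is the model of \cite[Section 3]{CM}. The series used for the error in the
introduction of that paper differs from it by a complex conjugation, which has
no effect on what follows.

The states to be measured are built from a Schwartz function $\chi$ such that
\begin{equation}\label{eq:chi}
\norm\chi=1,\qquad b\mathbf 1_{B(0,1/2)}\le\widehat\chi\le b\mathbf 1_{B(0,1)}
\end{equation}
for some $b>0$, where $B(\xi,R)$ is the open ball with center $\xi$ and radius
$R$. Fix $j\in\NN$, $\lambda>1$ and $x_0,\xi_0\in\RR^d$ with $|\xi_0|=1$. The
\textit{wave packets} are
\[
f_t(x)=t^{d/2}\chi(t(x-x_0))e^{it^\lambda(x-x_0)\cdot\xi_0},\qquad t\ge1.
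\]
They provide two candidates for approximating $a_j(x_0,\xi_0)$, a normalized
measurement and its average:
\[
M_t=t^{-\lambda m_j}\Big[\mathcal N_{\beta,P}(f_t,f_t)-\sum_{0<k<j}(f_t|Q_kf_t)\Big],
\qquad
A_T=\frac1T\int_T^{2T}M_t\,\dd t.
\]
Their behaviour is decided, respectively, by the signs of
\[
\rho=\lambda(m_j-2\beta)
\qquad\text{and}\qquad
\rho'=\rho+\frac{\lambda-1}2=\lambda\Big(m_j-2\beta+\frac12\Big)-\frac12.
\]
We can now state the reconstruction theorem. Throughout, $N$ runs over the
positive integers, while $t,s,T\ge1$ are real.

\begin{main-theorem}\label{thm_1}\sl
With the notation above, we have:
\begin{enumerate}[label=(\alph*)]
\item If $\rho>0$, then $\lim_{N\to\infty}M_N=a_j(x_0,\xi_0)$ almost surely.
\item If $\rho'>0$, then $\lim_{N\to\infty}A_N=a_j(x_0,\xi_0)$ almost surely.
\end{enumerate}
\end{main-theorem}

Let us check that this contains \cite[Theorem 1]{CM}. Let $j_\beta$ and
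$k_\beta$ be the numbers of orders $m_k$ that exceed $2\beta$ and $2\beta-1/2$,
respectively. That theorem asserts the limit in (a) for $j\le j_\beta$ and the
limit in (b) for $j_\beta<j\le k_\beta$, with
\begin{equation}\label{eq:choices}
\begin{aligned}
\lambda&=\max\big(1/(m_j-m_{j+1}),2\big)&&\text{if } j\ne j_\beta,k_\beta,\\
\lambda&\ge\max\big(1/(m_j-2\beta),2\big)&&\text{if } j=j_\beta,\\
\lambda&>\max\big(1/(m_j-2\beta+1/2),2\big)&&\text{if } j=k_\beta>j_\beta.
\end{aligned}
\end{equation}
Since $m_{j+1}>2\beta$ for $j<j_\beta$, and $m_{j+1}>2\beta-1/2$ for
$j<k_\beta$, these choices give $\rho\ge1$ in (a) and $\rho'>1/2$ in (b).

The formulas are meant to be applied for $j=1,\dots,k_\beta$ in turn. Almost
surely they hold on a countable dense set of points $(x_0,\xi_0)$, and then
continuity and \eqref{eq:homog} give $a_j$ for $|\xi|\ge1/2$. For large $t$
these values determine $Q_jf_t$, which is what the next step needs.

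The second theorem says that the hypotheses of the first are necessary. From
now on, $(U_T,r)$ stands for either of the pairs $(M_T,\rho)$ and
$(A_T,\rho')$.

\begin{main-theorem}\label{thm_2}\sl
There is a constant $C$ such that, for all $T\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq:small}
\PP\{|U_T-a_j(x_0,\xi_0)|\le\varepsilon\}\le C\varepsilon T^{r}.
\end{equation}
Hence, if $r\le0$, then $U_N$ does not converge to $a_j(x_0,\xi_0)$ in
probability. If $r<0$, the probability in \eqref{eq:small} tends to zero as
$T\to\infty$ for every $\varepsilon>0$.
\end{main-theorem}

This contains \cite[Theorem 2]{CM}, because $\rho$ has the sign of
$m_j-2\beta$, and $\rho'\le-1/2$ when $m_j\le2\beta-1/2$. The last theorem
gives the rate of convergence. Set
\[
\kappa=\min\big(1,\ \lambda-1,\ \lambda(m_j-m_{j+1})\big)>0.
\]

\begin{main-theorem}\label{thm_3}\sl
There is a constant $C\ge1$ such that, for all $T\ge1$ and $\delta\in(0,1]$,
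\[
\PP\Big\{|U_T-a_j(x_0,\xi_0)|\le C\Big(T^{-\kappa}+T^{-r}\sqrt{\log(4/\delta)}\Big)\Big\}\ge1-\delta.
\]
\end{main-theorem}

The choices \eqref{eq:choices} give $\kappa=1$. If also $r>1$ and we put
$\theta=2(r-1)$, then the bound on the error is at most $3C/T$ as soon as
$T^\theta\ge\log(1/\delta)$. So it is at most $\varepsilon$ for
$T\ge3C\max(1/\varepsilon,(\log1/\delta)^{1/\theta})$. This is the threshold in
\cite[Theorem 3]{CM}, with a constant that also depends on $\lambda$, $\chi$
and the symbol. The hypotheses of part (a) of that theorem imply $\rho>1$.
Those of part (b), as stated in the arXiv version, allow $\rho'<1$; take for
example $\beta=m_j=0$, $m_{j+1}=-1$ and $\lambda=5/2$. In that case
\eqref{eq:small} rules out a threshold of order $1/\varepsilon$, so a further
condition such as $\rho'>1$ is needed there.

The difficulty in Theorem \ref{thm_1} is to show that averaging reduces the
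variance of the error. In \cite[Lemma 3.2]{CM} this is done in three steps. The
product $(f_t|f_s)_\beta$ is compared with $(f_t|f_s)$ by means of the
positivity of $\widehat\chi$. The latter is treated as an oscillatory integral,
by integrating by parts with a differential operator adapted to $t$ and $s$.
The resulting bound is then integrated in $(t,s)$ after a nonlinear change of
variables. We need none of these steps. The function $\widehat{f_t}$ vanishes
outside $B(t^\lambda\xi_0,t)$, so $(f_t|f_s)_\beta$ is \textit{exactly zero}
outside a thin strip around the diagonal $t=s$. Inside the strip the
Cauchy--Schwarz inequality is enough.

The remaining ingredients are not new. We treat the signal with the rescaling
of \cite[Section 2]{CM}, with one estimate in place of three. The lower bound
for the variance, needed only for Theorem \ref{thm_2}, condenses the overlap
argument of \cite[Lemma 3.2]{CM}. Disjointness of Fourier supports also appears
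in \cite[Lemma 3.3]{CM}, where it is applied to $\overline{f_t}$ and $f_s$ in
order to identify the law of the error. Counting the correlated pairs in an
average, and summing moments to get almost sure convergence, are classical
devices from the proofs of the laws of large numbers.

The problem has its source in the inverse conductivity problem of Calder\'on
\cite{Calderon}. Sylvester and Uhlmann \cite{SU} showed that the symbol of the
Dirichlet-to-Neumann map encodes the conductivity and its derivatives at the
boundary. Brown \cite{Brown} and Brown and Salo \cite{BS} obtained boundary
reconstruction formulas from concentrated oscillating data. Caro and Garcia
\cite{CG} introduced the noise model and the idea of averaging in the
parameter of such data, and Caro, Lai, Lin and Zhou \cite{CLLZ} studied the
same kind of noise for the Maxwell and elasticity systems. The oscillatory
integral estimate of \cite{CM} refines one from \cite{CG}. In \cite{CG} and
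\cite{CLLZ} the data have small support in space rather than in frequency, so
our argument does not replace the one used in those two papers.

Section \ref{sec_ideal} deals with the signal. Section \ref{sec_noise} deals
with the error and contains the proofs of the three theorems.

We write $u\lesssim v$ or $u=O(v)$ if $|u|\le Cv$, and $u\simeq v$ if
$u\lesssim v\lesssim u$. Constants may depend on $d$, $j$, $\beta$, $\lambda$,
$\chi$ and the orders and bounds of the symbols, but not on $t$, $s$, $T$, $N$,
$\varepsilon$ or $\delta$.

\section{Reading the symbol from ideal data}\label{sec_ideal}

Here we show that, without noise, $M_t$ converges to $a_j(x_0,\xi_0)$. We first
locate the wave packets in frequency. We have
\begin{equation}\label{eq:fourier}
\widehat{f_t}(\xi)=t^{-d/2}e^{-ix_0\cdot\xi}\,
\widehat\chi\Big(\frac{\xi-t^\lambda\xi_0}{t}\Big),
\end{equation}
which vanishes outside $B(t^\lambda\xi_0,t)$. On this ball
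$t^\lambda/2\le|\xi|\le2t^\lambda$ if $t^{\lambda-1}\ge2$, and the other values
of $t$ form a bounded set. Since $\norm{f_t}=1$, it follows that for all
$t\ge1$
\begin{equation}\label{eq:size}
\br\xi\simeq t^\lambda\ \text{ on } B(t^\lambda\xi_0,t),
\qquad\text{and}\qquad
\norm{f_t}_\beta\simeq t^{\lambda\beta}.
\end{equation}

\begin{proposition}\label{prop:signal}\sl
Let $P_j=P-\sum_{0<k<j}Q_k$. Then, for $t\ge1$,
\[
t^{-\lambda m_j}(f_t|P_jf_t)=a_j(x_0,\xi_0)+O(t^{-\kappa}).
\]
\end{proposition}

\begin{proof}
Let $p$ be the symbol of $P_j$, so that $p-a_j$ has order $m_{j+1}$. By
\eqref{eq:fourier} and the substitution $x=x_0+y/t$,
$\xi=t^\lambda\xi_0+t\eta$,
\[
(f_t|P_jf_t)=\iint K(y,\eta)\,p(x_0+y/t,\,t^\lambda\xi_0+t\eta)\,\dd\eta\,\dd y,
\]
where
$K(y,\eta)=(2\pi)^{-d/2}e^{iy\cdot\eta}\,\overline{\chi(y)}\,\widehat\chi(\eta)$.
The function $K$ vanishes for $|\eta|\ge1$, decays rapidly in $y$, and has
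integral $\norm\chi^2=1$ by Fourier inversion. So it suffices to show that, for
$|\eta|<1$,
\begin{equation}\label{eq:pointwise}
t^{-\lambda m_j}p(x_0+y/t,\,t^\lambda\xi_0+t\eta)
=a_j(x_0,\xi_0)+O\big((1+|y|)t^{-\kappa}\big).
\end{equation}
If $t^{\lambda-1}<2$ this holds because the left-hand side is bounded.
Otherwise, by \eqref{eq:homog} and \eqref{eq:size}, the left-hand side equals
\[
a_j(x_0+y/t,\,\xi_0+t^{1-\lambda}\eta)+O(t^{-\lambda(m_j-m_{j+1})}),
\]
and \eqref{eq:pointwise} follows since $a_j$ is Lipschitz on
$\RR^d\times B(0,2)$.
\end{proof}

\section{Averaging out the noise}\label{sec_noise}

We turn to the errors contained in $M_t$ and $A_T$, which are
\[
X_t=t^{-\lambda m_j}\WW(\overline{f_t}\otimes f_t),
\qquad
Y_T=\frac1T\int_T^{2T}X_t\,\dd t.
\]
The map $t\mapsto f_t$ is continuous into $H^\beta(\RR^d)$, so the integral
exists as a Riemann integral in $L^2(\Omega)$. By Fubini's theorem it agrees
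almost surely with the pathwise integral of any jointly measurable version of
$X_t$. It commutes with the isometry $\WW$, so $Y_T$ is a value of $\WW$, and
hence a centered Gaussian variable.

Let $Z_T$ be the error in $U_T$, that is, $X_T$ or $Y_T$. Proposition
\ref{prop:signal} and its average over $[T,2T]$ give
\begin{equation}\label{eq:split}
U_T-a_j(x_0,\xi_0)=Z_T+O(T^{-\kappa}),
\end{equation}
with a deterministic remainder. Everything now depends on the variance of
$Z_T$.

\begin{lemma}\label{lem:variance}\sl
For $t,T\ge1$ we have $\EE|X_t|^2\simeq t^{-2\rho}$ and
$\EE|Y_T|^2\lesssim T^{-2\rho'}$.
\end{lemma}

\begin{proof}
Since $\WW$ is an isometry,
\begin{equation}\label{eq:cov}
\EE(\overline{X_t}X_s)
=(ts)^{-\lambda m_j}(\overline{f_t}|\overline{f_s})_\beta(f_t|f_s)_\beta
=(ts)^{-\lambda m_j}|(f_t|f_s)_\beta|^2.
\end{equation}
Taking $s=t$ and using \eqref{eq:size} proves the first claim.

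Now let $t,s\in[T,2T]$. The balls $B(t^\lambda\xi_0,t)$ and
$B(s^\lambda\xi_0,s)$ have radii at most $2T$, and their centers are at
distance $|t^\lambda-s^\lambda|\ge T^{\lambda-1}|t-s|$. Thus they are disjoint,
and \eqref{eq:cov} vanishes, unless
\[
|t-s|\le4T^{2-\lambda}.
\]
This strip has area at most $8T^{3-\lambda}$ in $[T,2T]^2$. On it
\eqref{eq:cov} is $O(T^{-2\rho})$, by the Cauchy--Schwarz inequality and the
first claim. Therefore
\begin{equation}\label{eq:varY}
\EE|Y_T|^2=\frac1{T^2}\int_T^{2T}\!\!\int_T^{2T}\EE(\overline{X_t}X_s)\,\dd t\,\dd s
\lesssim T^{1-\lambda-2\rho}=T^{-2\rho'},
\end{equation}
which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_1}]
In both parts $r>0$, and Lemma \ref{lem:variance} gives
$\EE|Z_N|^2\lesssim N^{-2r}$. Fix $q\ge2$ with $qr>1$. The real and imaginary
parts of $Z_N$ are centered Gaussians, so
$\EE|Z_N|^q\lesssim(\EE|Z_N|^2)^{q/2}$, and
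\[
\EE\sum_{N=1}^\infty|Z_N|^q\lesssim\sum_{N=1}^\infty N^{-qr}<\infty.
\]
The random series is therefore finite almost surely, and so $Z_N\to0$ almost
surely. The theorem follows from \eqref{eq:split}.
\end{proof}

This proof does not use the positivity of $\widehat\chi$, only its support and
its norm. Moreover, for the choices \eqref{eq:choices} we have $r>1/2$ and may
take $q=2$. Hence \cite[Theorem 1]{CM} holds for every linear isometry $\WW$
into $L^2(\Omega)$, Gaussian or not.

To see that the conditions on $\rho$ and $\rho'$ are necessary, we bound the
variance from below.

\begin{proof}[Proof of Theorem \ref{thm_2}]
We first show that $\EE|Z_T|^2\gtrsim T^{-2r}$. For $X_T$ this is part of Lemma
\ref{lem:variance}. For $Y_T$, put $c=1/(\lambda2^{\lambda+1})$ and consider
the pairs $(t,s)\in[T,2T]^2$ with $|t-s|\le cT^{2-\lambda}$. As
$cT^{2-\lambda}\le T$, they form a set of area at least $cT^{3-\lambda}$. They
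satisfy $|t^\lambda-s^\lambda|\le T/4$, so that
\[
B(t^\lambda\xi_0,T/4)\subset B(t^\lambda\xi_0,t/2)\cap B(s^\lambda\xi_0,s/2).
\]
By \eqref{eq:chi} and \eqref{eq:fourier}, the function
$\overline{\widehat{f_t}}\,\widehat{f_s}$ is nonnegative everywhere, and is at
least $b^2(2T)^{-d}$ on the ball on the left. With \eqref{eq:size} this gives
$(f_t|f_s)_\beta\gtrsim T^{2\lambda\beta}$. So the covariance \eqref{eq:cov} is
$\gtrsim T^{-2\rho}$ for these pairs, and it is nonnegative for all others. The
identity in \eqref{eq:varY} now yields $\EE|Y_T|^2\gtrsim T^{-2\rho'}$.

Consequently, the real or the imaginary part of $Z_T$ is a Gaussian of variance
$\gtrsim T^{-2r}$, and its density is $O(T^r)$. Thus
$\PP\{|Z_T-z|\le\varepsilon\}\lesssim\varepsilon T^r$ uniformly in $z\in\CC$,
and \eqref{eq:small} follows because the remainder in \eqref{eq:split} is
deterministic. If $r\le0$ and $\varepsilon=1/(2C)$, the probability in
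\eqref{eq:small} never exceeds $1/2$, which excludes convergence in probability
to $a_j(x_0,\xi_0)$. If $r<0$, the right-hand side of \eqref{eq:small} tends to
zero.
\end{proof}

The rate of convergence needs only the upper bound for the variance.

\begin{proof}[Proof of Theorem \ref{thm_3}]
Let $\sigma^2=\EE|Z_T|^2$ and $u>0$. If $|Z_T|>2\sigma u$, then the real or the
imaginary part of $Z_T$ exceeds $\sqrt2\,\sigma u$ in absolute value. Both are
centered Gaussians of variance at most $\sigma^2$, so
\[
\PP\{|Z_T|>2\sigma u\}\le4e^{-u^2}.
\]
Take $u=\sqrt{\log(4/\delta)}$. Since $\sigma\lesssim T^{-r}$ by Lemma
\ref{lem:variance}, the theorem follows from \eqref{eq:split}.
\end{proof}

\end{document}
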